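% Claude. Autonomous unpublished manuscript
\documentstyle{amsppt}
\magnification=1200
\NoRunningHeads

\topmatter
\title
Baire Numbers and Supports of Different Sizes
\endtitle

\abstract
Landver proved that, for a regular $\kappa>\omega$, the Baire numbers of
the spaces $(2^\theta)_\kappa$, $\theta\geq\kappa$, can consistently take
exactly $l$ values, where $l$ is any positive integer. We give a short
proof that uses only the delta system lemma and basic facts about product
forcing. It also covers the case $\kappa=\omega$, which Landver left open.
\endabstract
\endtopmatter

\document

Throughout, $\kappa$ is an infinite regular cardinal. We write
$Fn_\kappa(\theta,2)$ for the set of partial functions from $\theta$ to $2$
of size less than $\kappa$, with larger functions being stronger. For any
partial function $a$ from $\theta$ to $2$, put
$[a]=\{f\:\theta\to2 \mid a\subset f\}$. For $\theta\geq\kappa$, the sets
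$[t]$ with $t\in Fn_\kappa(\theta,2)$ are a base for the space
$(2^\theta)_\kappa$. Its Baire number ${\frak n}_\kappa^\theta$ is the least
number of nowhere dense sets needed to cover it. Note that $[a]$ is closed
and nowhere dense whenever $|a|=\kappa$. We need two elementary facts (see
[L1] \S1 and [L2]), and include their proofs.

\proclaim{Facts}
1. $\kappa<{\frak n}_\kappa^\theta\leq2^\kappa$, and
${\frak n}_\kappa^\theta$ is non-increasing in $\theta$. \newline
2. If $\rho\geq\kappa$, $\rho^{<\kappa}=\rho$ and
${\frak n}_\kappa^\rho>\rho$, then ${\frak n}_\kappa^\theta>\rho$ for all
$\theta\geq\kappa$.
\endproclaim

\demo{Proof}
1. Given dense open sets $U_\beta$ ($\beta<\kappa$), choose an increasing
sequence of $t_\beta\in Fn_\kappa(\theta,2)$ with $[t_\beta]\subset U_\beta$.
Any total function extending their union is in every $U_\beta$. Preimages of
nowhere dense sets under restriction maps are nowhere dense, which gives
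monotonicity. Finally, $(2^\kappa)_\kappa$ is covered by its singletons.

2. We may assume $\theta>\rho$. Given dense open sets $U_\beta$
($\beta<\rho$), choose for each $t\in Fn_\kappa(\theta,2)$ an extension
$e_\beta(t)\in Fn_\kappa(\theta,2)$ with $[e_\beta(t)]\subset U_\beta$.
Closing off in $\kappa$ steps, find $A\in[\theta]^\rho$ such that
$Fn_\kappa(A,2)$ is closed under every $e_\beta$. Since
${\frak n}_\kappa^\rho>\rho$, there is $g\:A\to2$ which, for every $\beta$,
extends some $e_\beta(t)$. Any extension of $g$ to $\theta$ is in every
$U_\beta$. \qed
\enddemo

By monotonicity, ${\frak n}_\kappa^\theta$ takes finitely many values as
$\theta$ varies. Miller [M] obtained two values for $\kappa=\omega$. Building
on Miller's use of a countable support product, Landver [L2] proved the
following theorem for $\kappa>\omega$.

\proclaim{Theorem}
Let $\kappa\geq\omega$ be regular and let $1\leq l<\omega$. If ZFC is
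consistent, then so is ZFC together with
$$
|\{{\frak n}_\kappa^\theta:\theta\geq\kappa\text{ is a cardinal}\}|=l.
$$
More precisely, over any model of GCH this can be forced by a
$\kappa$-closed partial order.
\endproclaim

Landver forces with a product of $l-1$ factors, each with supports of size
at most $\kappa$. The hard step in [L2] is a lemma, credited there to
Miller, which covers new sets of size $\kappa$ by old sets of size $\kappa$.
It is proved by a fusion argument inside an elementary submodel, guided by
$\diamondsuit_\kappa$, and it fails for $\kappa=\omega$.

We keep Landver's arrangement of the factors and his plan for computing the
Baire numbers, but give each factor its own support size. The supports in
each factor are as large as the chain condition of all the later factors
together, and this makes covering unnecessary. The lemma below is essentially
the closing argument of Landver's proof with the covering step removed.

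We make no attempt to preserve the first few cardinals above $\kappa$. A
precedent is Shelah's model of $\clubsuit+\neg$CH, in which $\omega_1$ is
collapsed (see [FSS] \S1). Related results for $\kappa=\omega$ are obtained
without collapsing cardinals in [FSS] \S3, by means of pseudo-products.

Besides standard facts on nice names, chain conditions, closure and products
([K] VII and VIII \S1), we use only the following form of the delta system
lemma.

\roster
\item"($\Delta$)" Let $\mu,\rho$ be infinite cardinals with
$\rho^\mu=\rho$. Let $p_\xi$ ($\xi<\rho^+$) be functions of size at most
$\mu$, with values in a fixed set of size at most $\rho$. Then
$\bigcup_{\xi\in X}p_\xi$ is a function for some $X\subset\rho^+$ of size
$\rho^+$.
\endroster
Indeed, $\rho^+$ many of the domains form a delta system ([K] II 1.6), and
there are at most $\rho^\mu=\rho$ possible restrictions to its root.

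\definition{Definition}
For cardinals $\theta,\lambda,\mu\geq\kappa$, let
$Q_\kappa(\theta,\lambda,\mu)$ consist of the functions $q$ with
$dom(q)\in[\lambda]^{\leq\mu}$ whose values are nonempty members of
$Fn_\kappa(\theta,2)$. We read $q(\alpha)$ as $\emptyset$ for
$\alpha\notin dom(q)$, and put $q\leq p$ if $q(\alpha)\supset p(\alpha)$ for
all $\alpha<\lambda$. The factors used in [L2] are those with $\mu=\kappa$.
\enddefinition

\proclaim{Lemma}
Let $\nu\leq\theta$ be infinite cardinals, with $\nu$ regular. Let $S$ be a
$\nu$-c.c\. partial order. Let $R$ be a partial order such that for any
$r_\xi\in R$ ($\xi<\theta$) there is $Y\in[\theta]^\nu$ for which
$\{r_\xi:\xi\in Y\}$ has a lower bound. If $H\times K$ is
$S\times R$-generic over $V$, then every $f\:\theta\to2$ in $V[H\times K]$
has a subfunction that belongs to $V[H]$ and has size $\nu$ there.
\endproclaim

\demo{Proof of the lemma}
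Suppose $(s,r)$ forces $\tau\:\theta\to2$. For each $\xi<\theta$ choose
$(s_\xi,r_\xi)\leq(s,r)$ and $u(\xi)\in2$ with
$$
(s_\xi,r_\xi)\Vdash\tau(\xi)=u(\xi).
$$
Take $Y\in[\theta]^\nu$ and a lower bound $r'$ of $\{r_\xi:\xi\in Y\}$. Let
$\sigma$ be the $S$-name for $\{\xi\in Y:s_\xi\in H\}$.

Some $s'\leq s$ forces $|\sigma|=\nu$. Otherwise $s$ forces $|\sigma|<\nu$,
and the $\nu$-c.c\. gives a set $Z\in V$ with $|Z|<\nu$ and
$s\Vdash\sigma\subset Z$. But for $\xi\in Y\setminus Z$, the condition
$s_\xi\leq s$ forces $\xi\in\sigma$.

Now $(s',r')\leq(s,r)$ forces that $(s_\xi,r_\xi)\in H\times K$ for every
$\xi\in\sigma$, and hence that $u\restriction\sigma\subset\tau$. Since
$u\in V$ and $\sigma$ is an $S$-name, the lemma follows by density. \qed
\enddemo

\demo{Proof of the theorem}
Let $V$ satisfy GCH. By Fact 1, $V$ itself is a model for $l=1$, so let
$l\geq2$. Put $\mu_{l-1}=\kappa$, and $\mu_{i-1}=\mu_i^{++}$ for
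$1\leq i<l$. Choose regular cardinals
$$
\mu_0\leq\theta_1<\dots<\theta_l=\lambda_l<\dots<\lambda_1
\quad\text{with}\quad\theta_l=\theta_{l-1}^+;
$$
consecutive cardinals will do. Let
$Q_i=Q_\kappa(\theta_i,\lambda_i,\mu_i)$ for $1\leq i<l$, and let
$P=Q_1\times\dots\times Q_{l-1}$. For $1\leq i\leq l$ we have
$P\cong S_i\times R_i$, where
$$
S_i=Q_i\times\dots\times Q_{l-1},\qquad R_i=Q_1\times\dots\times Q_{i-1}.
$$
Here $S_l$ and $R_1$ are trivial. We apply ($\Delta$) twice, reading a
condition as a function in two different ways.

\smallskip
(a) {\it $S_i$ is $\mu_{i-1}$-c.c.}

We may assume $i<l$. Read $s\in S_i$ as the $2$-valued function
$(j,\alpha,\xi)\mapsto s(j)(\alpha)(\xi)$, which has size at most $\mu_i$.
By ($\Delta$) with $\mu=\mu_i$ and $\rho=\mu_i^+$, among any $\mu_i^{++}$
conditions there are two whose union is a function. That union is a common
extension.

\smallskip
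(b) {\it If $i>1$, then any sequence of $\theta_{i-1}^+$ conditions in $R_i$
has $\mu_{i-1}$ terms with a common lower bound.}

Read $r\in R_i$ as the function $(j,\alpha)\mapsto r(j)(\alpha)$. It has size
at most $\mu_1$, and its values lie in $Fn_\kappa(\theta_{i-1},2)$, a set of
size $\theta_{i-1}$. By ($\Delta$) with $\mu=\mu_1$ and $\rho=\theta_{i-1}$,
there are $\theta_{i-1}^+$ terms whose union is a function. The union of any
$\mu_{i-1}$ of these is a condition, because $\mu_{i-1}\leq\mu_j$ for every
$j<i$.

\smallskip
Let $G$ be $P$-generic over $V$. Descending sequences of length less than
$\kappa$ in $P$ have lower bounds, obtained by taking coordinatewise unions.
So $\kappa$ remains regular and each $Fn_\kappa(\theta,2)$ is unchanged. By
(a), $P=S_1$ is $\mu_0$-c.c., so all cardinals from $\mu_0$ on are preserved.
We prove that in $V[G]$:
\roster
\item ${\frak n}_\kappa^{\theta_i}\geq\lambda_i$ for $1\leq i<l$;
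\item ${\frak n}_\kappa^\theta\geq\lambda_l$ for all $\theta\geq\kappa$;
\item ${\frak n}_\kappa^\kappa\leq\lambda_1$, and
${\frak n}_\kappa^{\theta_{i-1}^+}\leq\lambda_i$ for $1<i\leq l$.
\endroster
By monotonicity, these give
$$
{\frak n}_\kappa^\theta=\cases
\lambda_1&\text{if }\kappa\leq\theta\leq\theta_1,\\
\lambda_i&\text{if }\theta_{i-1}<\theta\leq\theta_i\text{ and }1<i<l,\\
\lambda_l&\text{if }\theta>\theta_{l-1},
\endcases
$$
so there are exactly $l$ values.

To prove (1), let $\rho<\lambda_i$ and let $U_\beta$ ($\beta<\rho$) be dense
open subsets of $(2^{\theta_i})_\kappa$. Put $C=Fn_\kappa(\theta_i,2)$. Each
$D_\beta=\{t\in C:[t]\subset U_\beta\}$ is dense in $C$. A nice name for
$\{(\beta,t):t\in D_\beta\}\subset\rho\times C$ involves at most
$\rho\cdot\theta_i\cdot\mu_0<\lambda_i$ conditions, and each of these uses at
most $\mu_1$ coordinates. So some coordinate $\alpha<\lambda_i$ of $Q_i$ is
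used by none of them. Let $P'=\{p\in P:p(i)(\alpha)=\emptyset\}$. Then
$P\cong P'\times C$, and every $D_\beta$ is in $V[G\cap P']$. By the product
lemma, the function $\theta_i\to2$ added at coordinate $\alpha$ is
$C$-generic over $V[G\cap P']$. It therefore lies in every $U_\beta$.

To prove (2), let $\rho=\theta_{l-1}$. By GCH in $V$ and $\kappa$-closure,
$\rho^{<\kappa}=\rho$ in $V[G]$. By (1),
${\frak n}_\kappa^\rho\geq\lambda_{l-1}>\rho$. So Fact 2 gives
${\frak n}_\kappa^\theta\geq\rho^+=\lambda_l$ for all $\theta\geq\kappa$.

To prove (3), let $1\leq i\leq l$ and let $H$ be the $S_i$-part of $G$. In
$V$ we have $\lambda_i^{\mu_0}=\lambda_i$ and $|S_i|\leq\lambda_i$, and $S_i$
is $\mu_0$-c.c. Counting nice names for functions from $\kappa$ to
$\lambda_i$, we get
$$
V[H]\models\lambda_i^\kappa=\lambda_i.
$$
If $i=1$, then $V[H]=V[G]$, and so
${\frak n}_\kappa^\kappa\leq2^\kappa\leq\lambda_1$. If $i>1$, let
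$\theta=\theta_{i-1}^+$. Let $\Cal A$ be the set, as computed in $V[H]$, of
partial functions from $\theta$ to $2$ of size $\kappa$. Since
$\theta\leq\lambda_i$, we have $|\Cal A|\leq\lambda_i$. By (a) and (b), the
Lemma applies to $S_i\times R_i$ with $\nu=\mu_{i-1}\geq\kappa$. Hence every
$f\:\theta\to2$ in $V[G]$ extends a member of $\Cal A$. Thus in $V[G]$ the
nowhere dense sets $[a]$, $a\in\Cal A$, cover $(2^\theta)_\kappa$, and
${\frak n}_\kappa^\theta\leq\lambda_i$. \qed
\enddemo

\remark{Remark 1}
Landver's forcing for $\kappa>\omega$ preserves all cardinals. Ours may
collapse some of the finitely many cardinals strictly between $\kappa$ and
$\mu_0=\kappa^{+(2l-2)}$. This does not affect the Theorem, since $\kappa$ and
all the $\theta_i$ and $\lambda_i$ lie outside that interval.
\endremark

\remark{Remark 2}
The obstacle to the case $\kappa=\omega$ identified in [L2] is that a
countable support product of infinitely many copies of $Fn_\omega(\theta,2)$,
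$\theta>\omega$, adds an unbounded subset of $\theta$ which meets every
countable ground model set in a finite set. Our proof never asks for such a
countable set. The set $Y$ in the Lemma has size $\mu_{i-1}$, and the supports
in $R_i$ are large enough to amalgamate all the $r_\xi$, $\xi\in Y$, at once.
\endremark

\Refs
\widestnumber\key{FSS}

\ref\key FSS
\by S. Fuchino, S. Shelah and L. Soukup
\paper Sticks and clubs
\jour Ann. Pure Appl. Logic \vol 90 \yr 1997 \pages 57--77
\endref

\ref\key K
\by K. Kunen
\book Set Theory: An Introduction to Independence Proofs
\publ North-Holland \yr 1980
\endref

\ref\key L1
\by A. Landver
\paper Baire numbers, uncountable Cohen sets and perfect-set forcing
\jour J. Symbolic Logic \vol 57 \yr 1992 \pages 1086--1107
\endref

\ref\key L2
\by A. Landver
\paper Finite combinations of Baire numbers
\jour Israel J. Math. \vol 81 \yr 1993 \pages 289--296
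\endref

\ref\key M
\by A. W. Miller
\paper The Baire category theorem and cardinals of countable cofinality
\jour J. Symbolic Logic \vol 47 \yr 1982 \pages 275--288
\endref
\endRefs

\enddocument
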